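\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A sharp quantitative Alexandrov inequality]{A sharp quantitative Alexandrov isoperimetric inequality for singular Liouville-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

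\begin{abstract}
We prove a quantitative form of the Alexandrov--Bol--Bandle inequality for distributional subsolutions of a singular Liouville-type equation. The isoperimetric deficit controls the square of the $L^1$ distance of the conformal factor from the cones of constant curvature. The estimate holds with an absolute constant, for every real comparison curvature and for arbitrary measure data, cusps included. The exponent is optimal, and so is the dependence on the area, the curvature and the cone angle. In particular, the equality case is characterized assuming only that the area is finite.
\end{abstract}
\maketitle

\noindent{\bf Keywords}: Singular Liouville-type equations, Alexandrov's isoperimetric inequality, stability, surfaces of bounded curvature.

\section{Introduction}

Let $\Omega\subset\R^2$ be open, let $\omega$ be a signed Radon measure on $\Omega$, and let $f\in L^1_{\rm loc}(\Omega)$ satisfy $-\Delta f=\omega$. Given a measurable function $K$, we consider functions $u\in L^1_{\rm loc}(\Omega)$ such that $Ke^{f+u}\in L^1_{\rm loc}(\Omega)$ and
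\begin{equation}\label{sub}
-\Delta u\le 2Ke^{f+u}\quad\text{in the sense of distributions in }\Omega.
\end{equation}
The function $\rho=f+u$ is locally a difference of superharmonic functions, and so it has well defined values outside a polar set. A domain $E\Subset\Omega$ is \emph{simple} if it is bounded by a rectifiable Jordan curve. For such a domain we put
\[
L=\int_{\pa E}e^{\rho/2}d\ell,\qquad M=\int_Ee^\rho dx,
\]
and, for $K_0\in\R$,
\[
\K_+(E;K_0)=\sup_{U\subseteq E}\Big\{\frac12\omega(U)+\int_U(K-K_0)e^\rho dx\Big\},
\]
where $U$ runs over Borel sets. The Alexandrov inequality states that
\begin{equation}\label{alex}
D:=L^2-\big(4\pi-2\K_+(E;K_0)-K_0M\big)M\ge0 .
\end{equation}

Bandle \cite{Ba} proved it for analytic subsolutions. Bartolucci and Castorina \cite{BC} proved it in a weak setting, for $K_0\ge0$ and in the absence of cusps, that is, when all atoms of $\omega_+$ are smaller than $4\pi$. Under further $L^p$ conditions on $K$ they also showed that equality occurs only for cones. For later developments see \cite{BGJM,BCJL}, and see \cite{CGZ} for weighted and higher dimensional versions of the case $K_0=0$.

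As a geometric statement, \eqref{alex} is classical for all real $K_0$, and cones are its known extremals \cite{AS,BZ}. The case $K_0=0$, with its equality case, is Huber's theorem \cite{Hu}, and a refinement for smooth metrics is due to Topping \cite{To}. Sharp quantitative isoperimetric inequalities are known for subsets of a fixed space of constant curvature \cite{FMP,BDS,BDF}. On general surfaces there are Bonnesen-type bounds for the deficit in terms of the inradius \cite{Os}. To our knowledge, no quantitative form of \eqref{alex} that controls the metric itself was known. Our aim is to prove the optimal one in $L^1$.

\begin{definition}\label{def}
A pair $(K_0,\al)$ is \emph{admissible} if $0\le\al<1$, or if $\al=1$ and $K_0<0$. Put $\be=1-\al$. For $\al<1$, the class $\C(E;K_0,\al)$ of \emph{cones} consists of the functions
\begin{equation}\label{cone}
\sigma=\frac{\tau^2|\Phi'|^2|\Phi|^{-2\al}}{\big(1+\frac{K_0\tau^2}{4\be^2}|\Phi|^{2\be}\big)^2},\qquad \tau>0,\quad K_0\tau^2>-4\be^2,
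\end{equation}
where $\Phi$ is a conformal map of $E$ onto the unit disk $\D$. For $\al=1$ it consists of the hyperbolic cusps
\[
\sigma=\frac{|\Phi'|^2}{|K_0|\,|\Phi|^2(\tau-\log|\Phi|)^2},\qquad\tau>0.
\]
The point $\Phi^{-1}(0)$ is the \emph{vertex} of $\sigma$. The \emph{asymmetry} of $\rho$ is
\[
\A=\frac1M\inf_{\sigma\in\C(E;K_0,\al)}\int_E|e^\rho-\sigma|\,dx\in[0,1].
\]
\end{definition}

Our main result is the following. We write $K_0^-=\max\{-K_0,0\}$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $u$ satisfy \eqref{sub}, let $E\Subset\Omega$ be a simple domain with $M<\infty$, let $K_0\in\R$, and put $\al=\frac1{2\pi}\K_+(E;K_0)$.

$(i)$ If $(K_0,\al)$ is admissible, then
\begin{equation}\label{stab}
D\ge c\,\Lambda\,\A^2,\qquad \Lambda=M\,\frac{1-\al+K_0^-M}{(1+K_0^-M)^2}.
\end{equation}

$(ii)$ In all cases $D\ge0$. Moreover $D=0$ if and only if $(K_0,\al)$ is admissible and $e^{f+u}\in\C(E;K_0,\al)$.
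\end{theorem}

For $K_0\ge0$ the remainder is simply $c(1-\al)M\A^2$. It does not deteriorate when $E$ exhausts a closed surface, that is, when $K_0M\to4\pi(1-\al)$. Apart from the value of $c$, which we do not compute, \eqref{stab} cannot be improved.

\begin{proposition}\label{sharp}
Let $(K_0,\al)$ be admissible. Among the data allowed in Theorem \ref{main} with these values of $K_0$ and $\al$, the following hold.

$(i)$ There is a family along which $\A\to0^+$, the area tends to a positive limit, and $D/\A^2$ stays bounded.

$(ii)$ For every $M>0$ with $K_0M\le4\pi(1-\al)$ there is an example of area $M$ with $\A\ge c_1$ and $D\le C_1\Lambda$. Here $c_1,C_1>0$ are absolute constants.
\end{proposition}

\begin{remark}\rm
Part $(ii)$ of the theorem contains the main theorem of \cite{BC}. It needs no sign condition on $K_0$, no bound on the atoms of $\omega$, and no extra integrability of $K$. If $D=0$, then $-\Delta\rho=2K_0e^\rho+4\pi\al\delta_{z_0}$ in $E$, where $z_0$ is the vertex. By the definition of $\al$, equality then holds in \eqref{sub} on $E$.
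\end{remark}

The proofs in \cite{Ba,BC} rearrange a solution of an auxiliary Dirichlet problem. We use instead the inner parallel curves of Fiala and Hartman \cite{Fi,Ha}, as in \cite{BZ}. Test functions that are constant on these curves appear in \cite{PW}, and the lower bound for capacity by isoperimetry is classical \cite{PS}. Combining the two, we find a function of the distance from the boundary which is almost harmonic, with an error governed by $D$. We then show, scale by scale, that it is close to a Green function.

The main difficulty is to lose nothing in three degenerate situations: the thin boundary layer of a large hyperbolic domain, the long neck of a cone which is almost a cusp, and the additional symmetries that appear as $\al\to0$. Since the estimate is uniform, it passes from smooth to singular metrics, and no regularity theory for \eqref{sub} is needed.

Section \ref{s2} contains preliminary results. Theorem \ref{main} is proved in section \ref{s3} and applied to surfaces of bounded curvature in section \ref{s4}. The examples in section \ref{s5} prove Proposition \ref{sharp}.

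\section{Preliminary estimates: cones, approximation and parallel curves}\label{s2}

We write $X\ls X'$ if $X\le CX'$ with an absolute constant $C$, and $X\simeq X'$ if both $X\ls X'$ and $X'\ls X$. Put
\[
\K=-\tfrac12\Delta\rho,\qquad \nu=\K-K_0e^\rho dx,\qquad J(s)=4\pi\be s-K_0s^2 .
\]
Then $D=L^2-J(M)$, and \eqref{sub} implies
\begin{equation}\label{hyp}
\nu_+(E)\le2\pi\al .
\end{equation}
This is the only property of $\rho$ that we use. In this section and the next, the letters $u$ and $f$ are free for other purposes.

For admissible $(K_0,\al)$, a direct integration shows that the cones are exactly the functions
\begin{equation}\label{ode}
\sigma=\frac{J(S(g))}{4\pi^2}|\nabla g|^2,\qquad g=-\log|\Phi|,\qquad S'=-\frac{J(S)}{2\pi},
\end{equation}
with $S(0)>0$ and $J(S(0))>0$. In the metric $\sigma|dz|^2$ the set $\{g>t\}$ has area $S(t)$, and its boundary has squared length $J(S(t))$. A cone on $\D$ is determined by its vertex and its area. Conversely, its boundary values determine its vertex.

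\begin{lemma}\label{comp}
Let $\sigma_n\in\C(\D;K_0,\al_n)$ have bounded areas, and let $\al_n\to\al$ with $(K_0,\al)$ admissible. A subsequence converges a.e., either to $0$ or to an element of $\C(\D;K_0,\al)$ whose vertex and area are the limits of those of $\sigma_n$.
\end{lemma}
\begin{proof}
We may assume that the vertices and the areas converge. The factor $J(S)$ in \eqref{ode} is uniformly bounded. If the vertices tend to $\pa\D$, then $\nabla g_n\to0$ pointwise. Otherwise we use continuous dependence for the differential equation. The limit is then a cone, or it is $0$ when the limiting area is a zero of $J$.
\end{proof}

By Fatou's lemma, the infimum defining $\A$ is therefore attained if $\A<1$.

Let $F:\D\to E$ be a Riemann map and let $\tilde\rho=\rho\circ F+2\log|F'|$. This change of variables preserves $M$, $\A$ and \eqref{hyp}.

\begin{lemma}\label{appr}
$(a)$ The function $\tilde\rho$ has radial limits $\rho^*$ a.e., and $L=\int_0^{2\pi}e^{\rho^*/2}d\theta$.

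$(b)$ If $L<\infty$, there are $\rho_n\in C^\infty(\overline\D)$ and $\al_n\to\al$ such that $\rho_n$ satisfies \eqref{hyp} on $\D$ with $\al_n$, $e^{\rho_n}\to e^{\tilde\rho}$ in $L^1(\D)$, and the boundary lengths satisfy $\limsup L_n\le L$. If $(K_0,\al)$ is admissible, we can take $\al_n<1$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the Poisson integral, $g(z,z')=\log|\frac{1-\bar z'z}{z-z'}|$, and $G\xi=\frac1{2\pi}\int g(\cdot,z')d\xi(z')$. We transport $\K|_E$ to $\D$. We use standard facts on Hardy spaces \cite{Du}: $F'\in H^1$, $F$ is absolutely continuous on $\pa\D$, and a univalent function without zeros is outer. For every $y\in\R^2$ we thus have
\[
-\log|F-y|=\mathcal P[-\log|F-y|]+1_E(y)\,g(\cdot,F^{-1}(y)).
\]
Integrating the Riesz representation of $\rho$ near $\overline E$ gives $\rho\circ F=\mathcal P[\rho\circ F]+2G\K$. Also, $\mathcal P[\log|F'|]-\log|F'|$ is the Poisson integral of a nonnegative singular measure. Put $\rho^*=\rho\circ F+2\log|F'|$ on $\pa\D$. Then $(a)$ follows from the theorems of Fatou and Littlewood on radial limits, and
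\[
e^{\tilde\rho/2}\le|H|e^{G\K_+},
\]
where $H$ is holomorphic and $|H|=e^{\mathcal P[\rho^*]/2}$. If $L<\infty$, then $H\in H^1$ and $\int_{\pa\D}|H|=L$.

We claim that, for every circle $\Gamma\subset\D$, every $z'\in\D$ and $0\le\eps\le\frac12$,
\begin{equation}\label{circ}
\int_\Gamma|H|e^{\eps g(\cdot,z')}d\ell\le C^\eps L .
\end{equation}
The claim is invariant under $H\mapsto(H\circ\Psi)\Psi'$, for $\Psi$ an automorphism of $\D$. For $\eps=0$ we centre $\Gamma$ at $0$ and use subharmonicity. For $\eps=\frac12$ we take $z'=0$, and use the case $\eps=0$ together with $|H|\ls L$ on $\{|z|\le\frac12\}$ and $\int_\Gamma|z|^{-1/2}d\ell\ls1$. H\"older's inequality gives the other values.

Split $\K_+$ into a compactly supported part, whose potential tends to $0$ uniformly at $\pa\D$, and a part of arbitrarily small mass. As in \cite{Hu}, we apply Jensen's inequality to the latter. By \eqref{circ},
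\[
\limsup_{r\to1}\int_{|z|=r}e^{\tilde\rho/2}d\ell\le L .
\]

Now let $\chi_\delta$ be a mollifier and $\rho_\delta=\tilde\rho*\chi_\delta$. Since $e^{\rho_\delta}\le e^{\tilde\rho}*\chi_\delta$, we have $e^{\rho_\delta}\to e^{\tilde\rho}$ in $L^1_{\rm loc}(\D)$. Along a subsequence the length of almost every circle $\{|z|=r\}$ converges. The measure $\nu$ associated with $\rho_\delta$ is
\[
\nu*\chi_\delta+K_0\big(e^{\tilde\rho}*\chi_\delta-e^{\rho_\delta}\big),
\]
and the last term tends to $0$ in $L^1_{\rm loc}$. Restricting to suitable disks $\{|z|\le r_n\}$ with $r_n\to1$, and rescaling, we get $\rho_n$ and $\al_n$.

It remains to make $\al_n<1$ when $\al=1$ and $K_0<0$. Choose smooth densities $\xi_n\ge(\nu_n)_+$ with masses tending to $2\pi$. Choose $\eps_n\to0^+$ with $(1-\eps_n)\int\xi_n<2\pi$, and replace $\rho_n$ by $\rho_n-2\eps_nG\xi_n\le\rho_n$. The boundary values are unchanged, and the $L^1$ convergence persists. As $K_0<0$, the new measure $\nu_n$ is at most $(1-\eps_n)\xi_n$.
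\end{proof}

For the rest of this section, $\rho\in C^\infty(\overline\D)$ satisfies \eqref{hyp} on $\D$. Distances, lengths and areas $M(\cdot)$ refer to $e^\rho|dz|^2$. Let $U\subseteq\D$ be a finite union of smooth Jordan domains with disjoint closures. Let $d$ be the distance from $\pa U$ in $U$, and put $U_r=\{d>r\}$.

\begin{theorem}[Fiala \cite{Fi}, Hartman \cite{Ha}; see {\cite[Ch.~4]{SST}}]\label{FH}
For $r=0$ and for almost every $r\in(0,\max d)$, called regular values, the set $\{d=r\}$ is the boundary of $U_r$ and consists of finitely many disjoint piecewise smooth Jordan curves. For regular $r_1<r_2$, its length $l$ satisfies
\[
l(r_2)-l(r_1)\le-\int_{r_1}^{r_2}\big(2\pi\chi(U_r)-\K(U_r)\big)dr,
\]
where $\chi$ is the Euler characteristic.
\end{theorem}

The components of $U_r$ are simply connected, since each point of $\{d\le r\}$ is joined to $\pa U$ within that set. Hence $\chi(U_r)$ is the number of components. Put $a(x)=M(U_{d(x)})$, and let $\ell(s)$ be the length of $\{a=s\}$. By the coarea formula, $a$ is Lipschitz, its gradient has metric norm $\ell(a)$ a.e., and it sends the area measure to Lebesgue measure on $[0,M(U)]$.

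\begin{lemma}\label{par}
For every such $U$ we have $L^2(\pa U)\ge J(M(U))$. For $U=\D$ we also have
\begin{gather}
\ell^2(s)\le J(s)+D\quad\text{for a.e. }s\in(0,M),\label{ell}\\
\big|\{s:\{a<s\}\text{ is disconnected}\}\big|\le\frac D{4\pi},\qquad\int_\D a\,d\nu_+\le\frac D2.\label{conn}
\end{gather}
\end{lemma}
\begin{proof}
By Theorem \ref{FH}, $l$ agrees a.e.\ with a nonnegative function of locally bounded variation, and $d(l^2)\le-2l\,(2\pi\chi-\K(U_r))\,dr$. Use the area $s$ as a variable, so that $ds=-l\,dr$, and note that
\[
\K(\{a<s\})\le K_0s+2\pi\al-\nu_+(\{a\ge s\}).
\]
For a.e.\ $s$ we obtain
\begin{multline*}
L^2(\pa U)-J(M(U))\ge\ell^2(s)-J(s)\\
+\int_s^{M(U)}\Big(4\pi\big(\chi(\{a<s'\})-1\big)+2\nu_+(\{a\ge s'\})\Big)ds'.
\end{multline*}
The integrand is nonnegative, which gives \eqref{ell}. The other claims follow by letting $s\to0$.
\end{proof}

We also need Teichm\"uller's estimate \cite[Ch.~III]{Ah}. If a Lipschitz function $\zeta$ on the plane equals $1$ on a continuum containing $0$ and $z$, and vanishes on a continuum joining $z'$ to $\infty$, then
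\begin{equation}\label{teich}
\int|\nabla\zeta|^2\ge\frac{2\pi}{\log\big(16(1+|z'|/|z|)\big)}.
\end{equation}

\section{The proof of Theorem \ref{main}}\label{s3}

The main work is the smooth case.

\begin{proposition}\label{smooth}
If $\rho\in C^\infty(\overline\D)$ satisfies \eqref{hyp} on $\D$ with $0\le\al<1$, then $\Lambda\A^2\ls D$.
\end{proposition}

We may let $D$ denote any positive upper bound for the deficit, since \eqref{ell} and \eqref{conn} remain true. As $\A\le1$, we may assume that $D/\Lambda$ is smaller than a suitable absolute constant. After an automorphism of $\D$, the distance from $\pa\D$ is maximal at $0$. The proof has six steps.

\medskip\noindent{\bf Step 1. The comparison function.}
In \emph{Case I}, $K_0M\le2\pi\be$, we put $s_0=M$. In \emph{Case II}, $K_0M>2\pi\be$, we put $s_0=2\pi\be/K_0$. In Case II the inequality $J(M)+D\ge0$ gives
\begin{equation}\label{top}
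M-2s_0\le D/(2\pi\be).
\end{equation}
Thus $s_0\simeq M$ in both cases.

Let $S$ solve $S'=-J(S)/2\pi$ with $S(0)=s_0$, on $[0,\infty)$ in Case I and on $\R$ in Case II. Put
\[
m=J(S),\qquad b=-\frac{m'}{2m}=\be-\frac{K_0S}{2\pi},\qquad\ga=2\be-\frac{K_0s_0}{2\pi},\qquad m_0=m(0).
\]
Then $\ga\ge\be$, $\ga\simeq\be+K_0^-M$ and $m_0=2\pi\ga s_0\simeq\ga M$. In Case II, $\ga=\be$ and $S(-t)=2s_0-S(t)$. We have $b'=\be^2-b^2=K_0m/4\pi^2$, so that $m=m_0/Q^2$ with
\begin{equation}\label{Q}
Q(t)=\cosh\be t+\frac{\ga-\be}\be\sinh\be|t|\simeq e^{\be|t|}\big(1+\ga\min\{|t|,1/\be\}\big).
\end{equation}
In particular $Q(t)\gtrsim1+\ga|t|$. If $K_0\ge0$, then $|b|\le\be$. If $K_0<0$, then $b=\be\coth\be(t+t_0)$ with $t_0\ge1/\ga$, and $\log m$ is convex. In all cases,
\begin{equation}\label{B}
|b|\le B(t):=\be+\frac\ga{1+\ga|t|},\qquad S(t)\le\frac{s_0}{Q(t)}\quad(t\ge0).
\end{equation}
The last inequality holds because $J(s)/s^2$ is decreasing.

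Define
\[
\eps^2=D/m_0,\qquad\eta=(1+\ga)\eps .
\]
Then $\eta^2\simeq D/\Lambda$ is small and $D\ls\eta^2M$. \emph{Our goal is to find a cone within $L^1$ distance $C\eta M$ of $e^\rho$.}

Define $Y>0$ by $\eps Q(Y)=1$. It is large because $\eta$ is small. With $a$ as in Lemma \ref{par} for $U=\D$, let $v$ be $S^{-1}(a)$ truncated to $[-Y,Y]$. In Case II we set $v=-Y$ wherever $a\ge S(-Y)$. The function $v$ is Lipschitz, equals $Y$ near $0$, and takes its minimum $v_b$ on all of $\pa\D$. We have $v_b=0$ in Case I and $v_b<0$ in Case II.

We use cylindrical coordinates $z=e^{-(t-t_b)+i\theta}$, $t>t_b$, and denote means in $\theta$ by a bar. We fix $t_b\le0$ so that $\bar v(0)=0$, taking $t_b=0$ in Case I. From now on gradients and integrals refer to the flat metric of the cylinder. Put
\[
Z_T=\{t>t_b,\ |t|<T\},\qquad e^\rho dx=\frac{\mu}{4\pi^2}\,dt\,d\theta .
\]
By \eqref{ode}, the density $\mu=m(t)$ would correspond to a cone of area $S(t_b)$.

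On $\{|v|<Y\}$ the metric norm of the gradient of $v$ is $2\pi\ell(a)/m(v)$, and elsewhere it is zero a.e. By \eqref{ell} we have $\ell^2(a)\le m(v)+D$ on that set, and $D/m=\eps^2Q^2\le1$ on $[-Y,Y]$. Hence, for every Borel function $F\ge0$,
\begin{gather}
\int F(v)|\nabla v|^2\le2\pi\int_{v_b}^YF\,(1+\eps^2Q^2)\,dy,\label{en}\\
\mu\ge(m(v)-D)|\nabla v|^2\quad\text{a.e.}\label{low}
\end{gather}

\medskip\noindent{\bf Step 2. The level sets of $v$.}
We call a level $y$ \emph{regular} if $\{v=y\}$ is a regular parallel curve. Almost every $y\in(v_b,Y)$ is regular.

\begin{lemma}\label{cap}
Let $-Y<y_1<y_2<Y$ be regular levels, with $y_1=v_b$ allowed. Let $u$ be the potential of the condenser with plates $\{v\le y_1\}$ and $\{v\ge y_2\}$, equal to $0$ on the first plate and normalized to have flux $2\pi$. If $\tilde v$ is the truncation of $v$ to $[y_1,y_2]$, then
\[
\|\nabla(\tilde v-u)\|_2^2\le2\pi\eps^2\int_{y_1}^{y_2}Q^2 .
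\]
\end{lemma}
\begin{proof}
Let $u_0$ be the potential with values $0$ and $1$, and let $\Gamma=\int|\nabla u_0|^2$ be its flux. It is superharmonic in $\{v>y_1\}$, whose components are simply connected. So for a.e.\ $c\in(0,1)$ the set $\{u_0>c\}$ is a finite union of smooth Jordan domains. Its area $A(c)$ lies in $[S(y_2),S(y_1)]$. Lemma \ref{par} and the Cauchy--Schwarz inequality give $J(A)\le-\Gamma A'$. Thus
\[
1\le\Gamma\int_{S(y_2)}^{S(y_1)}\frac{ds}{J(s)}=\frac{\Gamma(y_2-y_1)}{2\pi}.
\]
Since $u=2\pi u_0/\Gamma$, we get $\|\nabla u\|_2^2\le2\pi(y_2-y_1)=\int\nabla u\cdot\nabla\tilde v$. Expanding the square and using \eqref{en} finishes the proof.
\end{proof}

\begin{lemma}\label{pos}
There is an absolute constant $C_0$ such that, with $\widehat T=\min\{2T+10,\,T+C_0/\be\}$,
\[
v(z)-v(z')\le\widehat T\qquad\text{whenever }T\ge0\text{ and }t(z)-t(z')\le T.
\]
\end{lemma}
\begin{proof}
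Assume $v(z)>v(z')+1$. Since $|S'|\ge D/2\pi$ on the range of $v$, \eqref{conn} shows that $\{v>y\}$ is connected for all $y\in(v_b,Y)$ outside a set of measure at most $\frac12$. Choose such a level $y\in(v(z)-1,v(z))$. Then $0$ and $z$ are joined by a path in $\{v>y\}$. A shortest path from $z'$ to $\pa\D$ lies in $\{v\le v(z')\}$.

Let $H(\xi)=\int_{v(z')}^\xi1_{[v(z'),y]}(1+\eps^2Q^2)^{-1}$. Apply \eqref{teich} to $H(v)/H(y)$, extended by zero outside $\D$. By \eqref{en} its energy is at most $2\pi/H(y)$, so $H(y)\le T+\log32$. Therefore
\[
\int_{v(z')}^{v(z)}\frac{d\xi}{1+\eps^2Q^2(\xi)}\le T+5 .
\]
The integrand is at least $\frac12$ and at least $1-\eps^2Q^2$. Finally $\eps^2\int_{-Y}^YQ^2\ls1/\be$ by \eqref{Q}.
\end{proof}

Since $v$ vanishes somewhere on $\{t=0\}$, we obtain
\begin{equation}\label{loc}
v\le\widehat T\ \text{ on }\{t\le T\},\qquad v\ge-\widehat T\ \text{ on }\{t\ge-T\}.
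\end{equation}
Let $N$ be the largest integer with $\widehat N<Y$, and put $P(T)=(\int_0^TQ^2)^{1/2}$. For $T\ge1$ and $j\ge0$, \eqref{Q} gives
\begin{equation}\label{P}
\begin{gathered}
Q(\widehat T)\simeq Q(T),\qquad P(\widehat T)\simeq P(T),\qquad Q(T)\ls P(T)\le\sqrt T\,Q(T),\\
P(T+j)\ls(1+j)^{3/2}e^{\be j}P(T).
\end{gathered}
\end{equation}
In particular $\eps Q(N)\simeq1$, and \eqref{B} yields
\begin{equation}\label{tail}
S(N)\ls\eps M .
\end{equation}

\medskip\noindent{\bf Step 3. The function $v$ is close to a harmonic function.}
Put $w=v-t$.

\begin{lemma}\label{lin}
There is a function $p=\re[(\xi_1e^t+\xi_2e^{-t})e^{-i\theta}]$, which vanishes at $t=0$ in Case I and is identically zero if $\be\le\frac34$, such that
\[
\kappa:=|\xi_1|+|\xi_2|\ls\eta\min\{1/\al,\log(1/\eta)\}
\]
and the following holds. Put $h=t+p$ and
\[
W(T)=\int_{Z_T}|\nabla(v-h)|+\sup_{|t|\le T,\ t\ge t_b}\int|v-h|\,d\theta .
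\]
Then, for $1\le T\le N$,
\begin{equation}\label{W}
W(T)\ls\begin{cases}\eps TQ(T)&\text{if }\be\le\frac34,\\ \eta T^2e^T&\text{if }\be>\frac34.\end{cases}
\end{equation}
For every $\be$ we also have $|\bar w(t)|\ls\eps TQ(T)$ when $|t|\le T$.
\end{lemma}
\begin{proof}
For an integer $1\le j\le N$, let $h_j$ be harmonic in $Z_j$ with boundary values $w-\bar w$. It has zero means in $\theta$. The function $\zeta=w-h_j$ is constant on each boundary circle of $Z_j$, and we extend it by these constants.

Choose a regular level $y_2$ slightly larger than $\widehat j$, such that $y_1=\max\{v_b,-y_2\}$ is also regular. By \eqref{loc}, $\zeta$ is constant on each plate of the condenser in Lemma \ref{cap}. As $u$ and $t$ both have flux $2\pi$, we have $\int\nabla u\cdot\nabla\zeta=\int\nabla t\cdot\nabla\zeta$. Also $\int_{Z_j}\nabla h_j\cdot\nabla\zeta=0$. Hence
\[
\|\nabla\zeta\|_2^2=\int\nabla w\cdot\nabla\zeta=\int\nabla(\tilde v-u)\cdot\nabla\zeta,
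\]
and Lemma \ref{cap} gives
\begin{equation}\label{rep}
\|\nabla(w-h_j)\|_{L^2(Z_j)}\ls\eps P(j).
\end{equation}
Taking means and using $\bar w(0)=0$ proves the last assertion of the lemma.

By Lemma \ref{pos}, $v$ has bounded oscillation on each band of height one. So $|w-\bar w|\ls1$, and by \eqref{en} the energy of $w-\bar w$ on such a band is bounded. Comparing $h_N$ with a cutoff of $w-\bar w$ near the ends of $Z_N$, we find $\|\nabla h_N\|_{L^2(Z_N)}\ls1\ls\eps P(N)$. Put $f_j=h_j-h_{j+1}$ for $j<N$, and $f_N=h_N$. Then
\[
\|\nabla f_j\|_{L^2(Z_j)}\ls\eps P(j),\qquad h_T=\sum_{j=T}^Nf_j\quad\text{in }Z_T\quad(T=1,\dots,N).
\]

Each $f_j$ is harmonic, has zero means, and vanishes on $\{t=t_b\}$ if $t_b>-j$. If $f$ has these properties and contains only frequencies of modulus at least $n\ge1$, then
\begin{equation}\label{dec}
\|\nabla f\|_{L^2(Z_T)}\ls e^{-n(j-T)}\|\nabla f\|_{L^2(Z_j)}\qquad(1\le T\le j).
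\end{equation}
Indeed, the energy on a circle of the mode $(\xi e^{kt}+\xi'e^{-kt})e^{\pm ik\theta}$, $k\ge n$, is proportional to $|\xi|^2e^{2kt}+|\xi'|^2e^{-2kt}$. If the mode vanishes at $t_b$, the first term dominates for $t\ge t_b$.

If $\be\le\frac34$, summing \eqref{dec} with $n=1$ and using \eqref{P} and \eqref{rep} gives $\|\nabla w\|_{L^2(Z_T)}\ls\eps P(T)$.

If $\be>\frac34$, then $\eps P(j)\simeq\eta e^{\be j}$ and $N\ls\log(1/\eta)$. Let $f_j^1$ be the part of $f_j$ of frequency one, extended to the whole cylinder. By \eqref{dec} with $T=1$, its two coefficients are $O(\eta e^{-\al j})$. Put $p=\sum_{j=1}^Nf_j^1$. The bound on $\kappa$ follows, and on $Z_T$,
\[
w-p=(w-h_T)+\sum_{j\ge T}(f_j-f_j^1)-\sum_{j<T}f_j^1 .
\]
Using \eqref{dec} with $n=2$ in the first sum, we get $\|\nabla(w-p)\|_{L^2(Z_T)}\ls\eta Te^T$.

In both cases \eqref{W} follows from the Cauchy--Schwarz inequality and the Poincar\'e and trace inequalities on $\{0<t<1\}$, since $v-h$ has zero mean at $t=0$.
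\end{proof}

We will use cones of area $S(t_b)$. In Case I this is $M$. In Case II we claim that
\begin{equation}\label{mass}
M-S(t_b)\ls\eta M .
\end{equation}
If $t_b\le-N$, this follows from \eqref{top} and \eqref{tail}. Otherwise $v_b>-Y$ by \eqref{loc}, so $M=S(v_b)$. Since $m$ increases on $(-\infty,0]$, Lemma \ref{lin} with $T=\max\{1,|t_b|\}$ gives
\[
M-S(t_b)\ls m(t_b)|\bar w(t_b)|\ls\eps m_0T/Q(T)\ls\eps M .
\]
As $\|e^\rho-\sigma\|_1=2\int(\sigma-e^\rho)_+dx+M-S(t_b)$ for such a cone $\sigma$, it suffices to bound $\int(\sigma-e^\rho)_+dx$.

\medskip\noindent{\bf Step 4. A lower bound for the area element.}
Put $R=N$ if $\be\le\frac34$. If $\be>\frac34$, define $R$ by $e^{-2\be R}=\eta$. In the latter case $R\le N$ and $e^R\le\eta^{-2/3}$. In both cases $|\nabla p|+B|p|\ls\kappa e^{|t|}$ is small on $Z_R$. Hence $|\nabla h|\le2$, $m(h)\simeq m(t)$ and $B(h)\simeq B(t)$ there.

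We have $m(v)\ge m(h)(1-2B(h)|v-h|)$. For $K_0\ge0$ this holds because $|b|\le\be$, and for $K_0<0$ because $\log m$ is convex. Also $|\nabla v|^2\ge|\nabla h|^2-4|\nabla(v-h)|$. So \eqref{low} implies, on $Z_R$,
\begin{equation}\label{E}
\E:=\big(m(h)|\nabla h|^2-\mu\big)_+\ls m(t)\big(|\nabla(v-h)|+B|v-h|\big)+D .
\end{equation}
The same holds with $v_y=\min\{v,y\}$ in place of $v$, for $0<y<Y$, since $v_y$ also satisfies \eqref{low}. Integrating by parts in $t$ and using $|m'|\le2Bm$, we obtain for $1\le T_1\le T_2\le R$
\begin{equation}\label{ibp}
\int_{Z_{T_2}\setminus Z_{T_1}}\E\ls m(T_2)W(T_2)+\int_{T_1}^{T_2}\Big(\big(\be+\tfrac1t\big)mW+D\Big)dt .
\end{equation}
The next lemma treats $Z_1$, which for large $\ga$ contains most of the area.

\begin{lemma}\label{layer}
We have $\int_{Z_1}\E\ls\eta M$.
\end{lemma}
\begin{proof}
Note that $W(1)\ls\eta$. If $\ga\le8$, then $m\ls M$ and $B\ls1$, so \eqref{E} suffices. Let $\ga>8$. We are in Case I, $Q\simeq1+\ga t$ on $[0,3]$, and $h\le2t$ on $Z_1$.

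For regular $y\in[1/\ga,3]$, let $u_y$ be the potential of Lemma \ref{cap} for the levels $0$ and $y$. It is superharmonic in $\D$, and $\|\nabla(u_y-v_y)\|_2^2\ls\eta^2y^3$. Both functions vanish at $t=0$, so
\begin{equation}\label{uy}
\int_{Z_y}|\nabla(u_y-v_y)|+\sup_{t\le y}\int|u_y-v_y|\,d\theta\ls\eta y^2 .
\end{equation}
The function $(h-u_y)_+$ is subharmonic and vanishes at $t=0$. Therefore $t^{-1}\int(h-u_y)_+d\theta$ is nondecreasing in $t$.

Put $\delta(t)=t^{-1}\int(h-v)_+d\theta$. Given $t\in[1/\ga,\frac12]$, take a regular $y\in[4t,5t]$. On $Z_{2t}$ we have $h\le y$, so $(h-v)_+=(h-v_y)_+$. The monotonicity and \eqref{uy} give
\[
\delta(t)\le\delta(2t)+C\eta t.
\]
Since $\delta\ls\eta$ on $[\frac12,1]$, we conclude that $\delta\ls\eta$ on $[1/\ga,1]$.

Now fix $T\in[1/\ga,\frac14]$ and a regular $y\in[8T,9T]$, and let $f=u_y-h$. The bound on $\delta(4T)$, \eqref{uy} and the monotonicity give $\int f_-d\theta\ls\eta T$ for $t\le4T$. The mean $\bar f$ is concave, and $\bar f(0)=\bar f'(0)=0$ because $u_y$ and $h$ have the same flux. Hence $\bar f\le0$ and $\int|f|d\theta\ls\eta T$ for $t\le4T$. By concavity, the Riesz mass of $f$ in $Z_{3T}$ is at most $2\pi|\bar f(4T)|/T\ls\eta$.

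Extend $f$ to be odd in $t$, and cover $Z_T$ by disks $B_T$ of radius $T$ with bounded overlap. The interior estimate
\[
\int_{B_T}|\nabla f|\ls T^{-1}\int_{B_{2T}}|f|+T|\Delta f|(B_{2T})
\]
gives $\int_{Z_T}|\nabla f|\ls\eta T$. By \eqref{uy},
\[
\int_{Z_T}|\nabla(v_y-h)|+\sup_{t\le T}\int|v_y-h|\,d\theta\ls\eta T .
\]
On $Z_T\setminus Z_{T/2}$, and on all of $Z_T$ when $T=1/\ga$, we have $m\simeq m_0(\ga T)^{-2}$ and $B\ls1/T$. By \eqref{E} for $v_y$, the integral of $\E$ over this set is $\ls\eta M/(\ga T)+DT$. We sum over $T=2^i/\ga\le\frac14$. On the remaining part of $Z_1$ we have $m\ls M$ and $B\ls1$, and we use $W(1)\ls\eta$.
\end{proof}

\medskip\noindent{\bf Step 5. The case $\be\le\frac34$.}
Here $\E=(m-\mu)_+$, where $m=m(t)$, and this formula defines $\E$ on the whole cylinder. We compare $\mu$ with $m$. Put
\[
T_0=1+1/\ga,\qquad T_*=\min\{N,1/\be\}.
\]
Then $\eps m_0T_0\simeq\eta M$. Also $N\ge28T_0$, because $\eps Q(28T_0)\ls\eta$. Since $D\le\eps m_0/Q$ on $[0,N]$, \eqref{W} and \eqref{ibp} give
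\[
\int_{Z_{T_2}\setminus Z_{T_1}}\E\ls\eps m_0\Big(\frac1\ga+\int_{T_1}^{T_2}\frac{1+\be t}{Q(t)}\,dt\Big).
\]
By \eqref{Q}, the last integral is $O(T_0)$ over $[1,28T_0]$ and $O(1/\ga)$ over $[T_*/2,N]$. With Lemma \ref{layer} and \eqref{tail}, we get
\begin{equation}\label{ends}
\int_{Z_{28T_0}}(m-\mu)_++\int_{|t|>T_*/2}(m-\mu)_+\ls\eta M .
\end{equation}
If $T_*\le4T_0$, this completes the proof.

Suppose that $T_*>4T_0$. Then $\ga>4\be$, so $K_0<0$ and we are in Case I. The surface has a long neck, on which the above estimate would lose a logarithm, and we use the curvature equation there. Since $\int\mu=\int m$, it suffices to bound $\int(\mu-m)_+$. We consider three regions.

\emph{The region $t>T_*/2$.} Let $A(T)$ be the area of $\{t>T\}$. Lemma \ref{par} and the Cauchy--Schwarz inequality give $A'\le-J(A)/2\pi$, and $A(0)=M$. Thus $A\le S$, and by \eqref{ends},
\[
\int_{t>T_*/2}(\mu-m)_+\le\int_{t>T_*/2}(m-\mu)_+\ls\eta M .
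\]

\emph{The region $t<2T_0$.} Here $v\le14T_0$ by \eqref{loc}. Let $F$ be $1$ on $[0,14T_0]$, $0$ on $[28T_0,\infty)$, and affine in between. By the definition of $v$ we have $\int F(v)\mu=\int F(t)m$. Hence
\begin{align*}
\int_{Z_{2T_0}}(\mu-m)_+&\le\int F(v)\big(\mu-\min\{\mu,m\}\big)\\
&\le\int F(t)(m-\mu)_++\int\big(F(t)-F(v)\big)_+m\\
&\ls\eta M+T_0^{-1}\int_{Z_{28T_0}}|w|\,m\ls\eta M .
\end{align*}
In the last step, \eqref{W} bounds the integral by $C\eta M$ over $Z_1$ and by $C\eps m_0T_0^2$ over the rest.

\emph{The region $2T_0\le t\le T_*/2$.} The function $\psi=\log(\mu/m)$ satisfies $\Delta\psi=\frac{|K_0|}{2\pi^2}(\mu-m)-2\nu$. By Kato's inequality,
\[
\Delta\psi_+\ge\frac{|K_0|}{2\pi^2}(\mu-m)_+-2\nu_+ .
\]
Test this with a cutoff $0\le\zeta(t)\le1$ that equals $1$ on $[2T_0,T_*/2]$, is supported in $[T_0,T_*]$, and satisfies $|\zeta''|\ls t^{-2}$. We have $|K_0|M\simeq\ga$, and $Q\simeq\ga t$ for $T_0\le t\ls1/\be$. So $|K_0|m\simeq t^{-2}$ in this range. Since $\psi_+\le(\mu-m)_+/m$, it follows that $\psi_+|\zeta''|\ls|K_0|(\mu-m)_+$. The support of $\zeta''$ lies in the two regions already treated. Therefore
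\[
\int\zeta\,(\mu-m)_+\ls\eta M+\nu_+(Z_{T_*})/|K_0| .
\]
Put $y=\widehat{T_*}$, so that $T_0\le y<Y$ and $y\ls1/\be$. Then $\ga y\ls Q(y)\le1/\eps$. On $Z_{T_*}$, \eqref{loc} gives
\[
a\ge S(y)\ge\frac{y\,m(2y)}{2\pi}\simeq\frac{m_0}{\ga^2y}\gtrsim\eps M .
\]
By \eqref{conn}, $\nu_+(Z_{T_*})/|K_0|\ls D/(\eps\ga)\simeq\eps M$. This finishes the case $\be\le\frac34$.

\medskip\noindent{\bf Step 6. The case $\be>\frac34$.}
Now $m(t)\ls Me^{-2\be|t|}$ for $|t|\ge1$. Since $2\be-1>\frac12$, Lemma \ref{layer}, \eqref{W} and \eqref{ibp} give
\begin{equation}\label{res}
\int_{Z_R}\E\ls\eta M .
\end{equation}
The function $p$ may be larger than $\eta$ by a logarithmic factor. We absorb it by moving the vertex.

For a function $q$ with $X=|\nabla q|+B|q|$ small, Taylor's formula and $|b'|\le2B^2$ give
\begin{equation}\label{tay}
m(t+q)|\nabla(t+q)|^2=m(t)\big(1+2q_t-2bq+O(X^2)\big).
\end{equation}
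Write
\[
\xi_1e^t+\xi_2e^{-t}=\xi\,(e^t-e^{2t_b-t})+\xi'\cosh t .
\]
Then $|\xi|+|\xi'|\ls\kappa$, and $\xi'=0$ in Case I. Put $z_0=\xi e^{t_b}$ and
\[
g=t_b-\log\Big|\frac{z-z_0}{1-\bar z_0z}\Big|.
\]
Then $\mu_0=m(g)|\nabla g|^2$ is the density of a cone with vertex $z_0$ and area $S(t_b)$. Expanding the logarithm on $Z_R$, we find
\[
g=t+\re\big[\xi(e^t-e^{2t_b-t})e^{-i\theta}\big]+q_2,\qquad|\nabla q_2|+B|q_2|\ls\kappa^2e^{2|t|}.
\]
Here we used that $q_2$ vanishes at $t=0$ in Case I, and that $B\le2$ in Case II. Applying \eqref{tay} to $h$ and to $g$ gives
\[
m(h)|\nabla h|^2-\mu_0=m(t)\Big(2\re(\xi'e^{-i\theta})(\sinh t-b\cosh t)+O(\kappa^2e^{2|t|})\Big).
\]
In Case II we have $b=\be\tanh\be t$, so $|\tanh t-b|\le2\al$. Moreover $\al\kappa\ls\eta$ and $\kappa^2e^R\ls\eta^{4/3}\log^2(1/\eta)\ls\eta$. Thus
\[
\int_{Z_R}\big|m(h)|\nabla h|^2-\mu_0\big|\ls\eta\int_{Z_R}m(t)e^{|t|}\ls\eta M .
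\]
Outside $Z_R$ we have $|g|\ge R-1$; for $t\ge R$ this follows from the minimum principle. So the integral of $\mu_0$ there is $\ls S(R-1)\ls\eta M$. With \eqref{res} we obtain $\int(\mu_0-\mu)_+\ls\eta M$. In view of \eqref{mass}, Proposition \ref{smooth} is proved.\qed

\medskip\noindent{\bf The proof of Theorem \ref{main}.}
If $e^\rho$ is a cone, then $D=0$ by Lemma \ref{appr}$(a)$ and \eqref{ode}. For the other assertions we may assume $L<\infty$. Take $\rho_n$ from Lemma \ref{appr}. Their areas converge to $M$, and their deficits satisfy $\limsup D_n\le D$.

Passing to the limit in \eqref{ell} gives $D\ge-J(s)$ for all $s\in[0,M]$, and in particular $D\ge0$. If $(K_0,\al)$ is not admissible, then either $J(s)<0$ for small $s>0$, or $J\equiv0$ and $D=L^2>0$. In both cases $D>0$.

If $(K_0,\al)$ is admissible, then $\al_n<1$, and Proposition \ref{smooth} gives $\Lambda_n\A_n^2\ls D_n$. We have $\Lambda_n\to\Lambda>0$. Lemma \ref{comp} and Fatou's lemma give $\A\le\liminf\A_n$. This proves \eqref{stab}. If $D=0$, then $\A=0$. The infimum is attained, so $e^\rho$ is a cone.\qed

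\section{Application to the Alexandrov isoperimetric inequality}\label{s4}

In an isothermal chart, a surface of bounded curvature has the metric $e^\rho|dz|^2$, where $\rho$ is a difference of superharmonic functions, and its curvature measure is $\K=-\frac12\Delta\rho$; see \cite{Re}. Take $f=\rho$, $\omega=2\K$ and $u=K=0$ in Theorem \ref{main}. We obtain the following statement, in which the surface may have cusps.

\begin{corollary}
Let $E$ be a simple domain of finite area in such a chart, let $K_0\in\R$, and put $2\pi\al=\sup_{U\subseteq E}\{\K(U)-K_0M(U)\}$. Assume that $(K_0,\al)$ is admissible. Then there is a conformal homeomorphism $\Psi$ of $E$ onto a cone of curvature $K_0$ and angle $2\pi(1-\al)$, which is a hyperbolic cusp if $\al=1$, such that
\[
\big|M(U)-\operatorname{Area}(\Psi(U))\big|\ls M\sqrt{D/\Lambda}\qquad\text{for every Borel set }U\subseteq E.
\]
If $D=0$, then $\Psi$ is an isometry.
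\end{corollary}

For instance, Huber's inequality, and the inequalities for curvature at most $1$ and at most $-1$, become respectively
\begin{align*}
L^2-4\pi(1-\al)M&\ge c(1-\al)M\A^2,\\
L^2-4\pi M+M^2&\ge cM\A^2,\\
L^2-4\pi M-M^2&\ge c\,\frac M{1+M}\,\A^2 .
\end{align*}

\section{Examples}\label{s5}

The examples below prove Proposition \ref{sharp}. In all of them $E=\D$, $K=K_0$ and $f=-2\al\log|z|$, so that $\K_+(E;K_0)=2\pi\al$. We write $z=e^{-t+i\theta}$.

\medskip\noindent{\bf Example 1. The exponent.}
Let $\sigma$ be a cone with vertex $0$, and let $m=J(S)$ and $b=-m'/2m\ge-1$ be the associated functions. The formula for $\sigma$ extends to a larger disk. For small real $\delta$, let $e^{\rho_\delta}$ be its pull-back by $z\mapsto ze^{\delta z^2}$. The deficit is a smooth nonnegative function of $\delta$ which vanishes at $0$, so $D=O(\delta^2)$.

As in \eqref{tay}, the derivative of the cylindrical density at $\delta=0$ is
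\[
2m(2+b)e^{-2t}\cos2\theta .
\]
On $\{0<t<1\}$, the cones near $\sigma$ depend smoothly on their area and vertex. The three derivatives with respect to these parameters are linearly independent, and they have frequencies $0$ and $1$. So they are also independent of the function above.

By Lemma \ref{comp}, the parameters of a cone $\sigma_\delta$ nearest to $e^{\rho_\delta}$ differ from those of $\sigma$ by a vector $\pi_\delta\to0$. Hence, for some $c_\sigma>0$,
\[
\|e^{\rho_\delta}-\sigma_\delta\|_1\ge c_\sigma(|\delta|+|\pi_\delta|)-O(\delta^2+|\pi_\delta|^2)\ge\tfrac12c_\sigma|\delta| .
\]
This proves part $(i)$.

\medskip\noindent{\bf Example 2. The weight, for bounded $K_0^-M$.}
Put $k=K_0^-M$ and $\be'=20(\be+k)$. Let $e^\rho$ be given by \eqref{cone} with $\Phi(z)=z$, with $\be'$ and $1-\be'$ in place of $\be$ and $\al$, and with area $M$. Since $\be'>\be$, the function $u=\rho-f$ satisfies \eqref{sub}, and
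\[
D=4\pi(\be'-\be)M\le80\pi(\be+k)M .
\]
As $K_0M\le2\pi\be'$, the area of $\{t>T\}$ is at most $Me^{-\be'T}$. Therefore $\int t\,e^\rho dx\le M/\be'$.

Let $\sigma\in\C(\D;K_0,\al)$, with $g$ as in \eqref{ode}. We may assume that its area lies in $[M/2,3M/2]$, since otherwise $\|e^\rho-\sigma\|_1\ge M/2$. Put $T=1/(2\be+2k)$. By \eqref{ode}, $\sigma$ gives mass at least $M/2e$ to $\{g>T\}$. On the other hand $\bar g(t)\le t$ and $e^\rho$ is radial, so $e^\rho$ gives this set mass at most $M/(\be'T)=M/10$. Thus $\A\ge\frac1{2e}-\frac1{10}>0$. This proves part $(ii)$ when $k$ is bounded by any given absolute constant.

\medskip\noindent{\bf Example 3. The weight, for large $K_0^-M$.}
By scaling we take $K_0=-1$, so that $\Lambda\simeq1$ for large $M$. Consider the half cylinder with length element $\be/\sinh\be t$, read as $1/t$ if $\be=0$. For small $\delta>0$, pull this metric back by
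\[
z\mapsto z\exp\big(-\delta(1+\tfrac12z^2)\big).
\]
The image of $\pa\D$ is a graph $t=x(\vartheta)$ with $x\simeq\delta$ and $|x'|\ls\delta$. Uniformly in $\be\in[0,1]$,
\[
L=\int\frac{\be\sqrt{1+x'^2}}{\sinh\be x}\,d\vartheta=\int\frac{d\vartheta}x+O(\delta),
\]
and
\[
M+2\pi\be=\int\be\coth(\be x)\,d\vartheta=\int\frac{d\vartheta}x+O(\delta).
\]
So $M\simeq1/\delta$ takes all large values, and $D=L^2-(M+2\pi\be)^2+4\pi^2\be^2\ls1$.

As $\delta\to0$, uniformly in $\be$, the normalized area measure converges weakly to a multiple of $d\theta/(1+\frac12\cos2\theta)$ on $\pa\D$. In contrast, the normalized area measure of a cone of large area concentrates where $g$ is small, and it is invariant under the conformal rotations about the vertex. Its weak limits are therefore harmonic measures or Dirac masses. The measure above is neither, so $\A\gtrsim1$ for small $\delta$. This completes the proof of Proposition \ref{sharp}.

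\end{document}
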